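# A short proof of strong well-posedness for SDEs with random Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Zhao proved that a uniformly elliptic Itô equation with a random Hölder drift and a random Lipschitz diffusion coefficient has a unique solution, provided the Malliavin derivatives of the coefficients are Hölder in space. His proof goes through a Schauder theory for backward stochastic PDEs. We give a short proof that uses no PDE and no transformation of the equation. It rests on Itô's formula for the difference of two solutions in log-polar coordinates, and on one Gaussian approximation step at each dyadic scale. The same argument replaces Malliavin differentiability by a weaker condition, whose exponent is sharp up to the endpoint.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)_{t\in[0,1]}$ satisfying the usual conditions. Consider in $\mathbb R^n$ the equation

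$$
X_t=X_0+\int_0^t b_r(X_r)\,dr+\int_0^t\sigma_r(X_r)\,dW_r,\qquad 0\le t\le1. \tag{1}
$$

The coefficients $b_t(x,\omega)\in\mathbb R^n$ and $\sigma_t(x,\omega)\in\mathbb R^{n\times d}$ are always assumed measurable for the product of the Borel $\sigma$-field in $x$ and the progressive $\sigma$-field in $(t,\omega)$. Solutions are continuous adapted processes, and uniqueness means indistinguishability.

We write $E_s=E[\,\cdot\mid\mathcal F_s]$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. For a function $f$ of $x$, $|f|_\infty$ is the supremum norm and $[f]_\beta$ is the $\beta$-Hölder seminorm. An extra subscript $R$ restricts these to the ball $B_R=\{|x|\le R\}$.

**Theorem A** (Zhao [18, Theorem 1.1]). *Let $(\mathcal F_t)$ be the augmented filtration of $W$, so that $X_0$ is a constant. Let $\alpha\in(0,1)$, $p>n/\alpha$ and $\Lambda>1$. Assume the following.*

*(i) Almost surely, $b$ and $\sigma$ are bounded, and*

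$$
[b_t]_\alpha\le\Lambda,\qquad[\sigma_t]_1\le\Lambda\qquad\text{for all }t. \tag{2}
$$

*(ii) Almost surely,*

$$
\Lambda^{-1}I\le\tfrac12\,\sigma_t(x)\sigma_t(x)^{\top}\le\Lambda I\qquad\text{for all }t,x. \tag{3}
$$

*(iii) Each $b_t(x)$ and $\sigma_t(x)$ is Malliavin differentiable. The derivatives $D_sb_t(x)$ and $D_s\sigma_t(x)$ have versions that are continuous in $(x,s,t)$, $s\le t$, with values in $L^{2p}(\Omega)$, and*

$$
\sup_{s\le t}\Big(\|D_sb_t\|_{C^\alpha(\mathbb R^n;L^{2p}(\Omega))}+\|D_s\sigma_t\|_{C^\alpha(\mathbb R^n;L^{2p}(\Omega))}\Big)\le\Lambda .
$$

*Then (1) has a unique solution.*

### Previous results

For deterministic coefficients, strong well-posedness with irregular drift goes back to Zvonkin [19] and Veretennikov [17]. A random drift such as $f(x-W_t)$ can cancel the noise, so some condition on the dependence on $\omega$ is needed; see Flandoli, Gubinelli and Priola [6].

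Malliavin conditions were introduced for this purpose by Duboscq and Réveillac [5]. Menoukeu-Pamen and Tangpi [13] treated one-dimensional equations whose drift is a rough deterministic function plus a smooth random one. Coutin, Duboscq and Réveillac [3] used the Clark–Ocone formula for fractional noise, under a structural condition on $Db$. These three works concern additive noise. Holden, Karlsen and Pang [8] study a different equation with irregular random drift.

To my knowledge, Zhao's is the only previous proof of Theorem A. It establishes, in turn:

- Schauder estimates for Banach-valued random parabolic equations;
- Malliavin differentiability of their solutions;
- $C^{2+\alpha}$ bounds for both components of a backward stochastic PDE;
- a modified Itô–Wentzell formula.

It then transforms (1) by a random diffeomorphism. Existence requires a further approximation argument for these transformations.

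### What is new

The main contribution is a proof of Theorem A that needs none of those steps. It also uses no Girsanov transformation, sewing lemma, Young integral or compactness argument. One estimate, Proposition 5, gives both existence and uniqueness. Beyond basic Itô calculus, we quote only Itô's existence theorem for Lipschitz coefficients, the Clark–Ocone formula and Kolmogorov's continuity criterion.

The proof gives a stronger statement at no extra cost. Below, $E_sb_t$ and $E_s\sigma_t$ denote the versions that are continuous in $x$. These exist because the conditional expectations at rational points inherit the bounds (2).

**Theorem B.** *Let $0<\beta\le\alpha<1$ and $0<\gamma\le\frac12$ satisfy*

$$\beta+2\gamma>1.$$

*Assume (2), (3) and $\sup_t\|b_t(0)\|_2<\infty$. Assume also that for each $R$ there is a constant $K_R$ such that*

$$
\big\|\,[b_t-E_sb_t]_{\beta,R}+|\sigma_t-E_s\sigma_t|_{\infty,R}\,\big\|_2\le K_R\,(t-s)^\gamma,\qquad 0\le s\le t\le1. \tag{4}
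$$

*Then (1) has a unique solution for every $X_0\in L^2(\mathcal F_0)$.*

Here the filtration need not be generated by $W$. Condition (4) says that the coefficients can be predicted a short time in advance. It holds trivially for deterministic coefficients, however rough in time. In Section 5 we show that (iii) implies (4) with $\beta=\alpha/2$ and $\gamma=1/2$. In Section 6 we show that uniqueness can fail whenever $\beta+2\gamma<1$.

### The idea and its sources

The part of $b$ at spatial scale $\delta$ has gradient of size $\delta^{\beta-1}$. The noise averages this part out in a time $h$ slightly longer than $\delta^2$. Freezing everything else during that time leaves a relative error of about $\delta^{2\gamma}$. Each scale therefore contributes about $\delta^{\beta+2\gamma-1}$, and these contributions are summable.

Several ingredients are borrowed. Logarithmic functionals of the difference of two solutions were used by Crippa and De Lellis [4], and for SDEs by Champagnat and Jabin [2]. The one-step Gaussian approximation is due to Fournier and Printems [7]; see also Romito [16]. Estimating a time integral through conditional expectations, and then absorbing a Hölder seminorm in time, is the pattern of the stochastic sewing arguments of Lê [12] and of Butkovsky, Dareiotis and Gerencsér [1].

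The device that joins them here is to follow both the logarithm and the direction of the difference. In these coordinates, the errors made by freezing the coefficients are multiplied by bounded factors. Unconditional $L^2$ bounds then suffice, and the estimate closes in one step.

## 2. Three elementary lemmas

### Log-polar coordinates

For $\varepsilon\in(0,1]$ and $z\in\mathbb R^n$, put

$$
\rho(z)=\sqrt{\varepsilon^2+|z|^2},\qquad\Phi(z)=\Big(\log\rho(z),\ \frac z{\rho(z)}\Big)\in\mathbb R^{1+n}.
$$

The $z$-derivatives of $\Phi$ of order $j\ge1$ are smooth and homogeneous of degree $-j$ in $(\varepsilon,z)\ne0$. Hence

$$
|\nabla\Phi|\le C\rho^{-1},\qquad|\nabla^2\Phi|\le C\rho^{-2}, \tag{5}
$$

with $C=C(n)$. For $f:\mathbb R^n\to\mathbb R^n$, define

$$
Q[f](y,z)=\nabla\Phi(z)\,\big(f(y+z)-f(y)\big).
$$

This expression is linear in $f$.

**Lemma 1.** *For smooth $f$, with $C=C(n)$,*

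$$
|Q[f](y,z)|\le C|\nabla f|_\infty, \tag{6}
$$

$$
|Q[f](y,z)-Q[f](y',z')|\le C|\nabla^2f|_\infty\,|y-y'|+C|\nabla f|_\infty\,|\Phi(z)-\Phi(z')|. \tag{7}
$$

*Proof.* From (5) and $|z|\le\rho(z)$ we get (6), and also

$$
|\nabla_yQ[f]|\le C|\nabla^2f|_\infty,\qquad|\nabla_zQ[f]|\le C|\nabla f|_\infty/\rho(z).
$$

It remains to prove (7) for $y=y'$. By symmetry assume $\rho(z)\ge\rho(z')$. Then

$$
|Q[f](y,z)-Q[f](y,z')|\le C|\nabla f|_\infty\frac{|z-z'|}{\rho(z)}.
$$

Indeed, if $|z-z'|\ge\rho(z)/2$, this follows from (6). Otherwise $\rho\ge\rho(z)/2$ on the segment $[z,z']$, since $\rho$ is 1-Lipschitz, and it follows from the bound on $\nabla_zQ[f]$. Finally, using $|z'|\le\rho(z')$ and $1-u\le-\log u$,

$$
\frac{|z-z'|}{\rho(z)}\le\Big|\frac z{\rho(z)}-\frac{z'}{\rho(z')}\Big|+1-\frac{\rho(z')}{\rho(z)}\le2\,|\Phi(z)-\Phi(z')|.\qquad\square
$$

### Dyadic pieces

For a kernel $k$ on $\mathbb R^n$, write $k_\delta=\delta^{-n}k(\cdot/\delta)$. Fix a real Schwartz function $\psi$ whose Fourier transform $\hat\psi(\xi)=\int e^{-ix\cdot\xi}\psi(x)\,dx$ equals $1$ near the origin. Put $\varphi=\psi-\psi_2$ and

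$$
f^\delta=\varphi_\delta*f=\psi_\delta*f-\psi_{2\delta}*f .
$$

We call the numbers $1,\frac12,\frac14,\dots$ *dyadic*.

**Lemma 2.** *Let $0<\beta<1$ and $[f]_\beta<\infty$.*

*(a) For every Schwartz function $k$ and $j=1,2$,*

$$
|\psi_\delta*f-f|_\infty\le C\delta^\beta[f]_\beta,\qquad|\nabla^j(k_\delta*f)|_\infty\le C_k\,\delta^{\beta-j}[f]_\beta .
$$

*(b) For dyadic $\eta$, we have $f=\psi_\eta*f+\sum_{\delta<\eta}f^\delta$. The sum is over dyadic $\delta$ and converges uniformly.*

*(c) Let $G$ be a Gaussian vector with any mean and with covariance at least $vI$, where $v>0$. Then $g(x)=Ef^\delta(x+G)$ satisfies, for every integer $N\ge1$,*

$$
|\nabla g|_\infty\le C_N\,(\delta^2/v)^N\,\delta^{\beta-1}[f]_\beta .
$$

*Proof.* For any Schwartz function $k$,

$$
\Big|k_\delta*f(x)-f(x)\int k\Big|\le\delta^\beta[f]_\beta\int|k(y)|\,|y|^\beta\,dy .
$$

Since $\psi$ has integral one and derivatives of Schwartz functions have integral zero, this gives (a). Part (b) follows by telescoping.

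For (c), note that $\hat\varphi$ vanishes near $0$. Hence $\varphi=\Delta^Nk$ for a Schwartz function $k$, and $f^\delta=\delta^{2N}\Delta^N(k_\delta*f)$. Let $\Gamma$ be the density of $N(0,vI)$. By scaling, $\int|\Delta^N\Gamma|=C_Nv^{-N}$. So (a) gives

$$
|\Gamma*\nabla f^\delta|_\infty=\delta^{2N}\big|(\Delta^N\Gamma)*\nabla(k_\delta*f)\big|_\infty\le C_N(\delta^2/v)^N\delta^{\beta-1}[f]_\beta .
$$

In law, $G$ is the sum of an $N(0,vI)$ vector and an independent vector. Thus $\nabla g$ is an average of translates of $\Gamma*\nabla f^\delta$. $\square$

### Integrals with short memory

**Lemma 3.** *Let $0<h\le1$. Let $F$ be a progressive vector-valued process with $|F_r|\le M$ for all $r$, and $\|E_{r-h}F_r\|_2\le m$ for all $r\in[h,1]$. Then*

$$
\Big\|\int_s^tF_r\,dr\Big\|_2\le2\,(M\sqrt h+m)\sqrt{t-s},\qquad0\le s\le t\le1 .
$$

*Proof.* Let $J_u=\int_s^uF_r\,dr$ and $S=\sup_{s\le u\le t}\|J_u\|_2<\infty$. If $s\le r\le s+h$, then $E[J_r\cdot F_r]\le hM^2$. If $s+h<r\le t$, then

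$$
E[J_r\cdot F_r]=E[(J_r-J_{r-h})\cdot F_r]+E[J_{r-h}\cdot E_{r-h}F_r]\le hM^2+Sm .
$$

Since $|J_u|^2=2\int_s^uJ_r\cdot F_r\,dr$, we obtain

$$
S^2\le2(t-s)(hM^2+Sm)\le2(t-s)hM^2+\tfrac12S^2+2(t-s)^2m^2 .
$$

Hence $S^2\le4(t-s)(hM^2+m^2)$. $\square$

## 3. The stability estimate

For $\varepsilon\in(0,1]$, an **$\varepsilon$-solution** is a continuous adapted process $X$ such that

$$
dX_t=\big(b_t(X_t)+e_t\big)\,dt+\sigma_t(X_t)\,dW_t
$$

for some progressive process $e$ with $|e|\le\varepsilon$.

In this section $\beta$ and $\gamma$ are as in Theorem B, and $\sigma$ satisfies $[\sigma_t]_1\le\Lambda$ and (3). In particular, $\sigma$ is bounded by a deterministic constant. We assume the remaining hypotheses in the following global form: for all $s\le t$,

$$
[b_t]_\beta\le K,\qquad\big\||b_t|_\infty\big\|_2\le K,\qquad\big\|[b_t-E_sb_t]_\beta+|\sigma_t-E_s\sigma_t|_\infty\big\|_2\le K(t-s)^\gamma . \tag{8}
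$$

Constants $C$ depend only on $n,d,\beta,\gamma,\Lambda,K$. They never depend on $\varepsilon$.

**Lemma 4.** *Let $Y$ be an $\varepsilon$-solution, let $0\le s<r\le1$, and put $h=r-s$. There is a random vector $G$ which, conditionally on $\mathcal F_s$, is Gaussian with covariance at least $(2\Lambda)^{-1}hI$, and which satisfies*

$$
\|Y_r-G\|_2\le Ch^{1/2+\gamma}.
$$

*Proof.* For $u\in[s,r]$ let $\Sigma_u=\sigma_u(Y_u)$. Let $A_u$ be a $\mathcal B([s,r])\otimes\mathcal F_s$-measurable version of $E_s\Sigma_u$. Conditional expectation is the best $\mathcal F_s$-measurable approximation in $L^2$, and $\|Y_u-Y_s\|_2\le C\sqrt h$. Therefore

$$
\|\Sigma_u-A_u\|_2\le\|\sigma_u(Y_u)-(E_s\sigma_u)(Y_s)\|_2\le\Lambda\|Y_u-Y_s\|_2+Kh^\gamma\le Ch^\gamma .
$$

The matrix $A_u$ may be degenerate, so we modify it. Put $\lambda=(2\Lambda)^{-1/2}$. By (3), $|\Sigma_u^\top\xi|\ge2\lambda|\xi|$ for all $\xi$. Define

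$$
\bar\Sigma_u=\begin{cases}A_u&\text{if }A_uA_u^\top\ge\lambda^2I,\\ \Sigma_s&\text{otherwise.}\end{cases}
$$

In the second case $|\Sigma_u-A_u|\ge\lambda$, while $|\Sigma_u-\Sigma_s|\le C$. So in both cases

$$
\bar\Sigma_u\bar\Sigma_u^\top\ge\lambda^2I,\qquad|\Sigma_u-\bar\Sigma_u|\le C|\Sigma_u-A_u| .
$$

Set $G=Y_s+\int_s^r\bar\Sigma_u\,dW_u$. The integrand is $\mathcal F_s$-measurable. Hence, given $\mathcal F_s$, the vector $G$ is Gaussian with covariance $\int_s^r\bar\Sigma_u\bar\Sigma_u^\top\,du\ge\lambda^2hI$. By Itô's isometry,

$$
\|Y_r-G\|_2\le(K+1)h+Ch^{1/2+\gamma}\le Ch^{1/2+\gamma}.\qquad\square
$$

**Proposition 5.** *If $X$ and $Y$ are $\varepsilon$-solutions with $|X_0-Y_0|\le\varepsilon$, then*

$$
\sup_{t\le1}\Big\|\log\Big(1+\frac{|X_t-Y_t|^2}{\varepsilon^2}\Big)\Big\|_2\le C .
$$

*Proof.* Put $Z=X-Y$, $H=\Phi(Z)$ and

$$
L=\sup_{0\le s<t\le1}\frac{\|H_t-H_s\|_2}{\sqrt{t-s}} .
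$$

The first coordinate of $H$ is $\log\rho(Z)$, so

$$
0\le\log(1+|Z_t|^2/\varepsilon^2)\le\log2+2|H_t-H_0| .
$$

It therefore suffices to prove $L\le C$.

**Step 1: Itô's formula.** We have

$$
dH_r=Q[b_r](Y_r,Z_r)\,dr+\mu_r\,dr+\nu_r\,dW_r,\qquad|\mu_r|+|\nu_r|\le C. \tag{9}
$$

Here $\mu$ collects the two drift errors and the second-order Itô term. To check the bound, use (5) and $|\sigma_r(X_r)-\sigma_r(Y_r)|\le\Lambda|Z_r|$:

$$
|\mu_r|\le\frac{C\varepsilon}{\rho(Z_r)}+\frac{C|Z_r|^2}{\rho(Z_r)^2}\le C,\qquad|\nu_r|\le\frac{C|Z_r|}{\rho(Z_r)}\le C .
$$

Also $|Q[b_r](y,z)|\le C|z|^\beta/\rho(z)\le C\varepsilon^{\beta-1}$. Thus (9) shows that $L<\infty$.

**Step 2: the time scale.** Since $\beta+2\gamma>1$, we can fix $\theta\in(0,2)$ so close to $2$ that

$$
\kappa:=\beta-2+\theta\big(\tfrac12+\gamma\big)>0 .
$$

Then fix an integer $N$ with $\beta-1+N(2-\theta)\ge\kappa$. For dyadic $\delta$, put $h=\delta^\theta$. Since $\delta\le\sqrt h\le1$ and $\gamma\le\frac12$,

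$$
\delta^{\beta-1}\sqrt h\ \le\ \delta^{\beta-1}h^\gamma\ \le\ \delta^{\beta-2}h^{1/2+\gamma}=\delta^\kappa,\qquad\delta^{\beta-1}(\delta^2/h)^N\le\delta^\kappa . \tag{10}
$$

**Step 3: one dyadic piece.** Let $F_r=Q[b_r^\delta](Y_r,Z_r)$. By (6) and Lemma 2(a), $|F_r|\le C\delta^{\beta-1}$. We claim that

$$
\|E_{r-h}F_r\|_2\le C(1+L)\,\delta^\kappa,\qquad h\le r\le1. \tag{11}
$$

Fix $r$. Put $s=r-h$ and $\bar b=E_sb_r$, and take $G$ from Lemma 4. Write $F_r=T_1+T_2+T_3$, where

$$
\begin{aligned}
T_1&=Q[b_r^\delta](Y_r,Z_r)-Q[b_r^\delta](G,Z_s),\\
T_2&=Q[(b_r-\bar b)^\delta](G,Z_s),\\
T_3&=Q[\bar b^\delta](G,Z_s).
\end{aligned}
$$

By (7), Lemma 2(a), Lemma 4 and the definition of $L$,

$$
\begin{aligned}
\|T_1\|_2&\le C\delta^{\beta-2}\|Y_r-G\|_2+C\delta^{\beta-1}\|H_r-H_s\|_2\\
&\le C\delta^{\beta-2}h^{1/2+\gamma}+CL\,\delta^{\beta-1}\sqrt h .
\end{aligned}
$$

By (6), Lemma 2(a) and (8),

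$$
\|T_2\|_2\le C\delta^{\beta-1}\big\|[b_r-\bar b]_\beta\big\|_2\le C\delta^{\beta-1}h^\gamma .
$$

In $T_3$, both $Z_s$ and $\bar b$ are $\mathcal F_s$-measurable, and $[\bar b]_\beta\le K$. So $E_sT_3=Q[g](0,Z_s)$, where $g(x)$ is the integral of $\bar b^\delta(x+\cdot)$ against the conditional law of $G$ given $\mathcal F_s$. This law is Gaussian with covariance at least $(2\Lambda)^{-1}hI$. By (6) and Lemma 2(c),

$$
|E_sT_3|\le C\delta^{\beta-1}(\delta^2/h)^N .
$$

These three bounds and (10) prove (11). Now Lemma 3, together with (10), gives for all $0\le s\le t\le1$

$$
\Big\|\int_s^tQ[b_r^\delta](Y_r,Z_r)\,dr\Big\|_2\le C(1+L)\,\delta^\kappa\sqrt{t-s}. \tag{12}
$$

**Step 4: summation.** For dyadic $\eta$, insert $b_r=\psi_\eta*b_r+\sum_{\delta<\eta}b_r^\delta$ into (9). The sum can be integrated term by term, because $|b_r^\delta|_\infty\le C\delta^\beta$ and $|\nabla\Phi|\le C/\varepsilon$. By (6) and Lemma 2(a), $|Q[\psi_\eta*b_r]|\le C\eta^{\beta-1}$. Summing (12) over $\delta<\eta$, we obtain

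$$
L\le C\eta^{\beta-1}+C\eta^\kappa(1+L),
$$

with $C$ independent of $\eta$ and $\varepsilon$. Choose $\eta$ so that $C\eta^\kappa\le\frac12$. Since $L<\infty$, it follows that $L\le2C\eta^{\beta-1}+1$. $\square$

## 4. Proof of Theorem B

We use Itô's classical existence theorem [11, §2.5]. It says that an equation of the form (1) has a solution if its random coefficients are Lipschitz in $x$ with a deterministic constant, their values at $x=0$ lie in $L^2([0,1]\times\Omega)$, and $X_0\in L^2$. All $\varepsilon$-solutions in this section start from the given $X_0$.

**Approximate solutions exist.** Apply Lemma 2(a) with exponent $\alpha$. For small $\eta$, the drift $b^{(\varepsilon)}:=\psi_\eta*b$ is uniformly within $\varepsilon$ of $b$, and it is Lipschitz with a deterministic constant. The solution of the equation with coefficients $(b^{(\varepsilon)},\sigma)$ is an $\varepsilon$-solution of (1).

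Moreover, $|b_t(x)|\le|b_t(0)|+\Lambda(1+|x|)$ and $\sigma$ is bounded. Gronwall's lemma, applied pathwise, and Doob's inequality show that every $\varepsilon$-solution satisfies

$$
E\sup_{t\le1}|X_t|^2\le C_0, \tag{13}
$$

with $C_0$ independent of $\varepsilon\in(0,1]$.

**Approximate solutions are close.** We claim that, uniformly over pairs $X,Y$ of $\varepsilon$-solutions,

$$
E\sup_{t\le1}|X_t-Y_t|^2\longrightarrow0\qquad\text{as }\varepsilon\to0. \tag{14}
$$

Fix $R$. Let $\pi$ be the nearest-point projection onto $B_R$, and put $\tilde b_t=b_t\circ\pi$ and $\tilde\sigma_t=\sigma_t\circ\pi$. Since $\pi$ is 1-Lipschitz, these coefficients satisfy the assumptions of Section 3, with $K$ depending on $R$. Indeed,

$$
[\tilde b_t]_\beta\le\Lambda(2R)^{\alpha-\beta},\qquad|\tilde b_t|_\infty\le|b_t(0)|+\Lambda R^\alpha,
$$

and the last bound in (8) follows from (4).

Let $\tau=1\wedge\inf\{t:|X_t|\vee|Y_t|\ge R\}$. Continue $X$ after time $\tau$ by solving the Lipschitz equation

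$$
d\tilde X_t=\mathbf 1_{\{t<\tau\}}\,dX_t+\mathbf 1_{\{t\ge\tau\}}\big(\tilde b_t^{(\varepsilon)}(\tilde X_t)\,dt+\tilde\sigma_t(\tilde X_t)\,dW_t\big),\qquad\tilde X_0=X_0 .
$$

Define $\tilde Y$ in the same way. Then $\tilde X$ and $\tilde Y$ are $\varepsilon$-solutions for $(\tilde b,\tilde\sigma)$, and they agree with $X$ and $Y$ on $[0,\tau]$. By (13), Proposition 5 and Markov's inequality, for every $a>0$,

$$
P(|X_t-Y_t|>a)\le P(\tau<1)+P(|\tilde X_t-\tilde Y_t|>a)\le\frac{2C_0}{R^2}+\frac{C_R}{\log(1+a^2/\varepsilon^2)} .
$$

Let $\varepsilon\to0$ and then $R\to\infty$. This shows that $X_t-Y_t\to0$ in probability, uniformly in $t$, $X$ and $Y$. By (13) and $\alpha<1$, also $E|X_t-Y_t|^{2\alpha}\to0$ uniformly.

Both $b$ and $\sigma$ are uniformly $\alpha$-Hölder, the latter because it is bounded and Lipschitz. So the equations for $X$ and $Y$, with Doob's inequality, give

$$
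E\sup_{t\le1}|X_t-Y_t|^2\le C\varepsilon^2+C\int_0^1E|X_t-Y_t|^{2\alpha}\,dt .
$$

This proves (14).

**Conclusion.** A solution of (1) is an $\varepsilon$-solution for every $\varepsilon$, so (14) gives uniqueness.

For existence, let $X^k$ be a $1/k$-solution. By (14), the sequence $(X^k)$ is Cauchy in $L^2(\Omega;C([0,1];\mathbb R^n))$. Its limit $X$ is continuous and adapted. By Hölder continuity, $b(X^k)\to b(X)$ and $\sigma(X^k)\to\sigma(X)$ in $L^2([0,1]\times\Omega)$. Passing to the limit in the equation for $X^k$ shows that $X$ solves (1). $\square$

## 5. Proof of Theorem A

We check the hypotheses of Theorem B with $\beta=\alpha/2$ and $\gamma=1/2$. Put $q=2p$, so that $q>2$ and $\beta<\alpha-n/q$. We use two classical facts.

- **Clark–Ocone formula** ([14, Proposition 1.3.14] for $\mathbb D^{1,2}$, and [9] for $\mathbb D^{1,1}$). A Malliavin differentiable random variable $V$ satisfies $V=EV+\int_0^1E_r[D_rV]\,dW_r$.
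- **Kolmogorov's criterion** ([10, §1.4], [15, Theorem I.2.1]). Suppose a continuous random field $g$ on $\mathbb R^n$ satisfies $\|g(x)\|_q\le A$ and $\|g(x)-g(y)\|_q\le A|x-y|^\alpha$ for all $x,y$. If $0<\beta<\alpha-n/q$, then $\big\||g|_{\infty,R}+[g]_{\beta,R}\big\|_q\le C(n,q,\alpha,\beta,R)\,A$.

Let $V$ be Malliavin differentiable and $\mathcal F_t$-measurable. The first fact gives $V-E_sV=\int_s^tE_r[D_rV]\,dW_r$. By the Burkholder–Davis–Gundy, Minkowski and Jensen inequalities,

$$
\|V-E_sV\|_q\le C\Big(\int_s^t\|D_rV\|_q^2\,dr\Big)^{1/2}.
$$

Apply this to $V=b_t(x)$ and to $V=b_t(x)-b_t(y)$. By (iii), the field $g=b_t-E_sb_t$ satisfies

$$
\|g(x)\|_q\le C\sqrt{t-s},\qquad\|g(x)-g(y)\|_q\le C\sqrt{t-s}\,|x-y|^\alpha . \tag{15}
$$

The same bounds hold for $g=\sigma_t-E_s\sigma_t$. Kolmogorov's criterion now gives (4).

It remains to check that $\sup_t\|b_t(0)\|_2<\infty$. This is immediate if the bound on $b$ in (i) is deterministic. It also holds if that bound depends on $\omega$. By (15) with $s=0$, the variances of $b_t(0)$ are bounded in $t$. If $|Eb_{t_k}(0)|\to\infty$ along some sequence $(t_k)$, then $|b_{t_k}(0)|\to\infty$ in probability, contradicting (i). So the means are bounded as well.

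Since $\beta+2\gamma=1+\alpha/2>1$, Theorem B applies. $\square$

## 6. Scope and sharpness of Theorem B

Theorem B covers coefficients that are not Malliavin differentiable. For example, take $n=d=1$, $\sigma=1$ and $b_t(x)=f(x)\,g(W_t)$, where $f$ and $g$ are bounded, $[f]_\beta<\infty$ and $[g]_{2\gamma}<\infty$. Then (4) holds. So (1) is well posed whenever $\beta+2\gamma>1$, even if $g$ is nowhere differentiable.

The standard noise-cancelling example (see [6, 18]) shows that the threshold cannot be lowered.

**Proposition 6.** *Let $\beta,\gamma>0$ with $\alpha:=\beta+2\gamma<1$. There are bounded coefficients satisfying (2), (3) and (4) for which (1) has two distinct solutions.*

*Proof.* Take $n=d=1$, $\sigma=1$, $X_0=0$ and $b_t(x)=f(x-W_t)$, where $f(x)=\min(|x|^\alpha,1)$. Then (2) and (3) hold with $\Lambda=2$.

The increment of $b_t-b_s$ between points $x$ and $y$ is at most $2\min(|x-y|,|W_t-W_s|)^\alpha$ in absolute value. Hence $[b_t-b_s]_\beta\le2|W_t-W_s|^{2\gamma}$. Since $b_t-E_sb_t=(b_t-b_s)-E_s(b_t-b_s)$, we get

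$$
\big\|[b_t-E_sb_t]_\beta\big\|_2\le4\,\big\||W_t-W_s|^{2\gamma}\big\|_2\le4(t-s)^\gamma ,
$$

which gives (4). Both $W_t$ and $W_t+((1-\alpha)t)^{1/(1-\alpha)}$ solve (1). $\square$

We make no claim about the endpoint $\beta+2\gamma=1$, which is not needed for Theorem A.

## References

1. O. Butkovsky, K. Dareiotis, M. Gerencsér, *Approximation of SDEs: a stochastic sewing approach*, Probab. Theory Related Fields 181 (2021). arXiv:1909.07961.
2. N. Champagnat, P.-E. Jabin, *Strong solutions to stochastic differential equations with rough coefficients*, Ann. Probab. 46 (2018). arXiv:1303.2611.
3. L. Coutin, R. Duboscq, A. Réveillac, *The Itô–Tanaka trick: a non-semimartingale approach*. arXiv:1907.03629.
4. G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008), 15–46.
5. R. Duboscq, A. Réveillac, *Stochastic regularization effects of semi-martingales on random functions*, J. Math. Pures Appl. 106 (2016), 1141–1173.
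6. F. Flandoli, M. Gubinelli, E. Priola, *Well-posedness of the transport equation by stochastic perturbation*, Invent. Math. 180 (2010), 1–53.
7. N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010), 343–360.
8. H. Holden, K. H. Karlsen, P. H. C. Pang, *Strong solutions of a stochastic differential equation with irregular random drift*. arXiv:2106.01790.
9. I. Karatzas, D. Ocone, J. Li, *An extension of Clark's formula*, Stochastics Stochastics Rep. 37 (1991), 127–131.
10. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
11. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
12. K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020). arXiv:1810.10500.
13. O. Menoukeu-Pamen, L. Tangpi, *Strong solutions of some one-dimensional SDEs with random and unbounded drifts*, SIAM J. Math. Anal. 51 (2019). arXiv:1810.01314.
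14. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
15. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
16. M. Romito, *A simple method for the existence of a density for stochastic evolutions with rough coefficients*, Electron. J. Probab. 23 (2018). arXiv:1707.05042.
17. A. Yu. Veretennikov, *On strong solutions and explicit formulas for solutions of stochastic integral equations*, Mat. Sb. 111(153) (1980), 434–452.
18. G. Zhao, *SDEs with random and irregular coefficients*, Rev. Mat. Iberoam. 38 (2022), 947–980. arXiv:2003.04436.
19. A. K. Zvonkin, *A transformation of the phase space of a diffusion process that removes the drift*, Math. USSR-Sb. 22 (1974), 129–149.
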